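\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Concentration of the time of bootstrap percolation]{Concentration of the time of bootstrap percolation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be the number of steps that 2-neighbour bootstrap percolation takes to fill $[n]^2$ from a random set of density $p$, where $1-p=n^{-o(1)}$. We prove that $T$ is within a factor $1+o(1)$ of its median whenever percolation occurs with high probability, answering a question of Balister, Bollob\'as and Smith. In their small $p$ regime, where $T$ was known up to a constant factor, we show that the relative fluctuations are $O(1/\log n)$, which is best possible. We also find the order of $T$ in the whole supercritical range, its asymptotic value close to the critical probability, and its limit law in the critical window.
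\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation is a monotone cellular automaton that goes back to Chalupa, Leath and Reich \cite{CLR}. In the \emph{2-neighbour} process on $\Z^2$ a set $S$ of sites is infected at time $0$, and in each step every site with at least two infected neighbours becomes infected. We write $[S]_t$ for the set infected at time $t$, and $[S]=\bigcup_t[S]_t$ for the \emph{closure} of $S$. Let $A$ contain each site independently with probability $p$. The \emph{percolation time} of the grid $[n]^2$ is
\[
T=T(n,p)=\min\big\{t:[A\cap[n]^2]_t=[n]^2\big\},
\]
and the grid \emph{percolates} if $T<\infty$. We denote by $t(n,p)$ the median of $T$, that is, the least $t$ with $\P(T\leq t)\geq1/2$.

The critical probability $p_c(n)$, at which percolation has probability $1/2$, is well understood. Aizenman and Lebowitz \cite{AL} found its order. Holroyd \cite{Hol} proved that, with $\lambda=\pi^2/18$, the probability of percolation tends to $1$ if $\liminf p\log n>\lambda$ and to $0$ if $\limsup p\log n<\lambda$. By the work of Gravner and Holroyd \cite{GH} and Hartarsky and Morris \cite{HM} (see also \cite{HT}),
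\begin{equation}\label{eq:pc}
p_c(n)=\frac{\lambda}{\log n}-\frac{\Theta(1)}{(\log n)^{3/2}}.
\end{equation}

Less is known about $T$. For $p$ close to $1$ it was determined in \cite{BHSU,BSU}. Balister, Bollob\'as and Smith \cite[Theorems 1 and 2]{BBS} proved that, with high probability,
\begin{equation}\label{eq:BBSlarge}
T=\frac{(1+o(1))\log n}{2\log 1/(1-p)}\qquad\text{if }\liminf p\log\log n>2\lambda\text{ and }1-p=n^{-o(1)},
\end{equation}
and
\begin{equation}\label{eq:BBSsmall}
T=\Theta\bigg(\hat K\sqrt{\frac{\log(n/\hat K)}{p}}+\frac{\log n}{p}\bigg)\qquad\text{if }\liminf p\log n>\lambda\text{ and }p\to0.
\end{equation}
Here $\hat K=e^{(\lambda+o(1))/p}$ is a length such that a square of side $\hat K$ contains an internally spanned critical droplet (see Section \ref{se:defs}) with probability $1/2+o(1)$. They asked whether $T$ is concentrated under the sole assumption that percolation is likely. Our first theorem says that it is.

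\begin{theorem}\label{th:conc}
Let $p=p(n)$ be such that $1-p=n^{-o(1)}$ and $[n]^2$ percolates with high probability. Then $T=(1+o(1))\,t(n,p)$ with high probability.
\end{theorem}

In the range where \eqref{eq:BBSsmall} applies and \eqref{eq:BBSlarge} does not, apart from the transition point itself, we obtain the correct error term.

\begin{theorem}\label{th:window}
Suppose that $\liminf p\log n>\lambda$ and $\limsup p\log\log n<2\lambda$. Then, for any $\omega(n)\to\infty$, with high probability
\[
|T-t(n,p)|\leq\frac{\omega(n)}{\log n}\,t(n,p).
\]
On the other hand, there are absolute constants $c,C>0$ such that, for large $n$, some $n'\in[n,n^C]$ satisfies $\P\big(T(n',p)>(1+c/\log n')\,t(n',p)\big)\geq1/10$.
\end{theorem}

Theorem \ref{th:conc} also covers the values of $p$ between the critical window and the range of \eqref{eq:BBSsmall}, where the order of $T$ was not known. To describe what happens there, put $\ell=\lceil p^{-12}\rceil$ and define $K=K(p)$ and $N=N(n,p)$ by
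\begin{equation}\label{eq:K}
\P\big([\ell]^2\text{ percolates}\big)=1-e^{-\ell^2/K^2},\qquad N=n/K.
\end{equation}
We shall see that $\hat K\sim\sqrt{\log2}\,K$ as $p\to0$, and that $[n]^2$ then percolates with high probability exactly when $N\to\infty$. The constant $\kappa\in(0,\infty)$ below is the time constant of a first passage problem for Poisson points, defined in \eqref{eq:kappa}.

\begin{theorem}\label{th:order}
Suppose that $p\to0$ and $N\to\infty$.
\begin{enumerate}
\item The grid percolates with high probability and, with absolute implied constants,
\[
t(n,p)=\Theta\bigg(\frac{K}{p\sqrt{\log\min\{N,1/p\}}}+K\sqrt{\frac{\log N}{p}}+\frac{\log n}{p}\bigg).
\]
\item If $p\log(1/p)\log N\to0$, then with high probability
\[
T=(1+o(1))\frac{\pi\kappa K}{p\sqrt{12\log\Lambda}},\qquad\text{where}\quad\Lambda=\min\Big\{N,\frac1{p\sqrt{\log N}}\Big\}.
\]
\end{enumerate}
\end{theorem}

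Thus the formula \eqref{eq:BBSsmall} remains valid precisely as long as $p\log(1/p)\log N$ is bounded away from zero. It was asked in \cite{BBS} whether the formula holds when $p-p_c=\Omega((\log n)^{-3/2})$, and the answer is no. Indeed, \eqref{eq:pc} and \eqref{eq:percprob} below give $\log K=\lambda/p-\Theta(p^{-1/2})$. So at $p=\lambda/\log n$ we have
\[
T=\Big(\frac{6\kappa}{\pi}+o(1)\Big)\frac{K\log n}{\sqrt{\log\log n}}
\]
with high probability, whereas \eqref{eq:BBSsmall} would give $\Theta(K(\log n)^{3/4})$.

Our last theorem shows that concentration fails when $N$ is bounded. For $S\subset\R^2$ let $S^r=S+[-r,r]^2$. If $S$ is a finite union of closed axis-parallel rectangles, let $\cl S$ be the set obtained by repeatedly replacing two intersecting rectangles by the smallest rectangle containing both. For $a>0$, let $Y_a$ be a Poisson process of intensity $a^2$ in $[0,1]^2$ conditioned to be non-empty, and let $Y_0$ be a single uniform point. Let $R_a$ be the least $r$ with $[0,1]^2\subset\cl{Y_a^r}$.

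\begin{theorem}\label{th:crit}
Suppose that $n^{-1/25}\leq p=o(1)$ and $N\to a\in[0,\infty)$. Then, conditionally on percolation, $pT/(\kappa n)$ converges in distribution to $R_a$.
\end{theorem}

We have $\P(R_0\leq r)=(2r-1)^2$ for $1/2\leq r\leq1$. Since $Y_a$ is a single point with positive probability, no $R_a$ is constant. The case $a>0$ confirms a prediction made in \cite{BBS}. The case $a=0$ answers, for $p\geq n^{-1/25}$, the question in \cite{BBS} about subcritical $p$: given percolation, $T$ is determined up to a factor of $2$, and no better.

Section \ref{se:sketch} outlines the proofs, and Sections \ref{se:defs} and \ref{se:K} contain preliminaries. Section \ref{se:speed} finds the speed at which large droplets grow, and Section \ref{se:squares} studies their coalescence. We prove Theorems \ref{th:order} and \ref{th:crit} in Section \ref{se:near}, Theorem \ref{th:conc} in Section \ref{se:conc}, and Theorem \ref{th:window} in Section \ref{se:window}.

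\section{Sketch of proofs}\label{se:sketch}

\subsection{Theorems \ref{th:order} and \ref{th:crit}}
Critical droplets appear approximately as a Poisson process $X$ of intensity $K^{-2}$. Each grows as a square whose sides move at speed $v=p/\kappa$. When two rectangles meet, they fill the rectangle they span at speed $1$, which is much faster. So the infected set at time $t$ resembles $\cl{X^{vt}}$, until some rectangle begins to swallow squares at a rate that the process cannot match. This is a second bootstrap process, and we show that squares of density $q$ percolate on a scale $\exp((\pi^2/3+o(1))/q)$ times their side. Equating this scale with $\Lambda$ gives the formula for $T$.

The acceleration of growth by coalescence is known in the nucleation and growth model of Dehghanpour and Schonmann \cite{DS}, where it was quantified by Bollob\'as, Griffiths, Morris, Rolla and Smith \cite{BGMRS}. Lemma \ref{le:slow} is in the spirit of their `generous rectangles process'. It also uses a version of the `waves' of \cite{BBS}. Section \ref{se:squares} adapts Holroyd's method \cite{Hol} to the continuum.

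\subsection{Theorem \ref{th:conc}}
Suppose a site is uninfected at time $(1+\eps)t$. Then it is uninfected at time $t$. In addition, some site outside the region on which this event depends stays uninfected for an unusually long time. The two events are independent and the second is unlikely, so the probability of survival drops by a large factor between times $t$ and $(1+\eps)t$. This forces concentration.

\subsection{Theorem \ref{th:window}}
Here the drop must occur within time $O(t/\log n)$. Survival to time $t$ requires a straight corridor, of length $\Theta(t)$ and width $\Theta(pt)$, that is poor in points of $X$. We narrow the corridor by a factor $1+\eps$, moving the points of $X$ but leaving the rest of the initial set in place. No point moves further than $O(\eps pt)$, so no site is infected more than $O(\eps t)$ steps earlier. On the other hand, the new configurations are more likely than the old by a factor $n^{c\eps}$.

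\section{Definitions and tools}\label{se:defs}

We omit floors and ceilings where they make no difference, and pass to subsequences freely. The letters $c$ and $C$ denote positive constants that may change from line to line. Distances and diameters are in the $\ell_1$ norm unless stated otherwise, and $B(x,r)$ is the ball of radius $r$ about $x$.

A \emph{droplet} is a rectangle of sites. Its \emph{semi-perimeter} $\phi(D)$ is the number of its rows plus the number of its columns. It is \emph{internally spanned} if $[A\cap D]=D$. As in \cite{BBS}, we put $\gamma=p^{-3}$ and call $D$ \emph{critical} if $\gamma/2\leq\phi(D)\leq\gamma$. A set is \emph{occupied} if it meets $A$.

We use the following standard facts \cite{AL,BBS,Hol}. The components of the closure of a finite set are droplets, each spanned by the initial sites inside it. If $D$ is internally spanned, then $|A\cap D|\geq\phi(D)/2$, its top and bottom rows are occupied, and no two consecutive rows are unoccupied. Moreover, for $2\leq k\leq\phi(D)$ it contains an internally spanned droplet with semi-perimeter in $[k,2k]$. The last statement also holds for the merging of real rectangles, provided $k$ is at least the semi-perimeter of each initial one, because a merge at most doubles the largest semi-perimeter. Note that $\cl S$ is the smallest finite union of disjoint closed rectangles that contains $S$.

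In the \emph{modified} process, a site needs an infected horizontal neighbour and an infected vertical neighbour. We record four elementary facts about time.
\begin{itemize}
\item[(T1)] The state of $x$ at time $t$ depends only on the initial states in $B(x,t)$.
\item[(T2)] If the lines bordering two perpendicular sides of a droplet $D$ are infected, then $D$ is infected within $\phi(D)$ steps. Hence, in a tiling by squares of side $L$, the fully infected tiles spread at least as fast as the modified process run at one step per $2L$ units of time.
\item[(T3)] In either process on $[n]^2$, let $x$ be uninfected at time $t$, and let $k\leq\min\{t,(n-1)/2\}$. Then there is a monotone lattice path $x=x_0,\dots,x_k$ in $[n]^2$ with $x_i$ uninfected at time $t-i$. (Walk towards the corner furthest from $x$.)
\item[(T4)] Let $Y$ be a set of $k$ points in a square $Q$ of side $m$, let $r\geq1$, and suppose that $Q\subset\cl{Y^r}$. If the sites of $Y^r\cap Q$ are infected, then $Q$ is infected within $O(km)$ steps. (Intersecting the rectangles with $Q$ does not affect which of them meet, and by (T2) each merge takes $O(m)$ steps.)
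\end{itemize}

We use Harris's inequality for product measures and for Poisson processes. We also use the BK inequality for Poisson processes \cite{vdB}: the probability that two increasing events in a bounded region are witnessed by disjoint sets of points is at most the product of their probabilities. The following inequality is a form of \cite[Theorem 2.38]{Gri}.

\begin{lemma}\label{le:power}
Let $E$ be an increasing event depending on finitely many independent bits, the $i$th of which is $1$ with probability $\theta_i$. If $\alpha\geq1$ and each $\theta_i$ is replaced by $\theta_i^\alpha$, then the new probability of $E$ is at most $\P(E)^\alpha$.
\end{lemma}

\begin{proof}
Let the last bit have parameter $\theta$, and let $x\leq y$ be the original probabilities of $E$ given that it is $0$ and $1$. By induction it suffices to show that $\theta^\alpha y^\alpha+(1-\theta^\alpha)x^\alpha\leq(\theta y+(1-\theta)x)^\alpha$. The function $z\mapsto(\theta y+z)^\alpha-(\theta x+z)^\alpha$ is non-decreasing; compare $z=0$ with $z=(1-\theta)x$.
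\end{proof}

\section{The critical grid size}\label{se:K}

From now on $p\to0$, unless we say otherwise. Tile $\Z^2$ by translates of $[\ell]^2$, called \emph{cells}. When we speak of a point of $\R^2$ lying in a cell or other droplet, we identify each site with the unit square centred on it.

We construct $A$ as follows. Let $X$ be a Poisson process of intensity $K^{-2}$ in $\R^2$. Let $A^\circ$ be independent of $X$, with the law of $A$ conditioned, cell by cell, on the cell not being internally spanned. In a cell with no point of $X$, let $A$ agree with $A^\circ$. In every other cell, take a fresh sample conditioned on the cell being internally spanned. By \eqref{eq:K}, the set $A$ has the correct law, and \emph{a cell is internally spanned if and only if it contains a point of $X$}.

A \emph{segment} is a set of $\lceil\gamma/4\rceil$ consecutive sites in a row or column. It is unoccupied with probability at most $\exp(-p^{-2}/4)$. If all segments in a square are occupied, then any infected droplet in the square with semi-perimeter at least $\gamma/2$ grows to fill it. An internally spanned critical droplet is \emph{straddling} if it meets more than one cell.

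\begin{lemma}\label{le:K}
We have $K=e^{(\lambda+o(1))/p}$ and $\hat K\sim\sqrt{\log2}\,K$. Moreover:
\begin{enumerate}
\item with probability at least $\exp(-Cab/K^2)$, no internally spanned critical droplet meets a given droplet with sides $a,b\geq\gamma$;
\item a square of side $m\geq\ell$ contains a straddling droplet with probability $O(p^9m^2/K^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 2(i)]{Hol}, every square is internally spanned with probability at least $e^{-(2\lambda+o(1))/p}$, uniformly in its size. So $K\leq e^{(\lambda+o(1))/p}$. A grid of side $10\max\{K,\ell\}$ contains an internally spanned cell with probability at least $1/2$, and with high probability all its segments are occupied. By Holroyd's threshold, $K\geq e^{(\lambda-o(1))/p}$.

It follows that a cell contains an internally spanned critical droplet with probability $(1+o(1))\ell^2/K^2$. A cell contains $\lfloor\ell/2\gamma\rfloor^2$ disjoint squares of side $2\gamma$, so for such a square the corresponding probability is $O(\gamma^2/K^2)$. Every critical droplet lies in a translate of $[2\gamma]^2$ by an element of $\gamma\Z^2$. Harris's inequality now gives (i). Only a fraction $O(\gamma/\ell)=O(p^9)$ of these translates meet more than one cell, which gives (ii). Consequently a square of side $m=O(K)$ contains an internally spanned critical droplet with probability $1-e^{-m^2/K^2}+o(1)$, and this determines $\hat K$.
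\end{proof}

\section{The speed of growth}\label{se:speed}

\subsection{Chains}
A \emph{chain} in a set $S\subset\R\times\Z$ is a sequence $(x_0,y_0),\dots,(x_k,y_k)$ such that $(x_i,y_i)\in S$ and $y_i-y_{i-1}\in\{1,2\}$ for all $i\geq1$. Its \emph{height} is $y_k-y_0$ and its \emph{length} is $\sum_i|x_i-x_{i-1}|$. Chains of sites in the other three directions are defined by rotation. The next two lemmas show that chains govern the advance of a flat side.

\begin{lemma}\label{le:chain}
Let $D=[a]\times[b]$. Suppose that the row $[a]\times\{0\}$ is infected, and that a chain of infected sites of length $\xi$ leads from this row, through $D$, to the top row of $D$. Then $D$ is infected within $\xi+a+b$ steps.
\end{lemma}

\begin{proof}
Let $\Delta(x,y)=\{(x',y')\in D:y'\leq y-|x-x'|\}$, and suppose $\Delta(x,y)$ is infected. One step later $\Delta(x\pm1,y)$ is infected (if $x\pm1\in[a]$), since each new site has an infected neighbour below it and another beside it. If $(x,y+1)$ or $(x,y+2)$ is infected, then $\Delta(x,y+1)$ is also infected after this step, as its only further site is its apex. So the apex can follow the chain, and it reaches the top row within $\xi+b$ steps. Moving it along the top row in both directions takes at most $a$ more steps.
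\end{proof}

\begin{lemma}\label{le:wave}
Let $V$ be a finite closed set and let $H=\{(x,y):y\leq0\}$. Suppose that $(x,y)\in[H\cup V]_t\setminus(H\cup V)$. Then there are components $D_1,\dots,D_k$ of $V$, with bottom rows $b_i$ and top rows $d_i$, and columns $x_i$ meeting or bordering $D_i$, such that, with $d_0=0$,
\[
d_{i-1}<d_i,\qquad b_i\leq d_{i-1}+2,\qquad d_k\geq y,\qquad\sum_{i<k}|x_{i+1}-x_i|+|x-x_k|\leq t.
\]
\end{lemma}

\begin{proof}
We use induction on $t$. The site has two neighbours infected at time $t-1$, at most one of which is in $V$. If its left, right or upper neighbour is infected at time $t-1$ and is not in $V$, then the sequence of that neighbour will do. Otherwise one of these three lies in a component $D$ of $V$, and the lower neighbour is infected and not in $V$. Take the sequence of the lower neighbour, or the empty sequence if $y=1$. If $d_k\geq y$ we are done. If not, then $d_k=y-1$, and we append $D$ with $x_{k+1}=x$.
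\end{proof}

Place independent Poisson processes of rate $1$ on the lines $\R\times\{y\}$, $y\in\Z$. Let $\xi_h$ be the least length of a chain of Poisson points of height exactly $h$ starting from the origin. It is at most a sum of $h$ independent exponential variables. A chain can be continued from its endpoint using fresh rows, so $\E\xi_h$ is subadditive, and we may define
\begin{equation}\label{eq:kappa}
\kappa=\lim_{h\to\infty}\frac{\E\xi_h}{h}=\inf_h\frac{\E\xi_h}{h},\qquad v=\frac p\kappa.
\end{equation}
The expected number of chains from the origin with $k\geq h/2$ steps and length at most $\delta h$ is $2^k(2\delta h)^k/k!\leq(8e\delta)^k$. Hence $\kappa>0$.

\begin{lemma}\label{le:fpp}
For every $\eps\in(0,1)$ there is $c>0$ such that, for large $h$, the following hold with probability at least $1-\exp(-ch^{1/3})$.
\begin{enumerate}
\item Some chain from the origin of height $h$ has length at most $(1+\eps)\kappa h$ and stays within distance $h^{2/3}$ of the vertical axis.
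\item Every chain from the origin of height at least $h$ has length greater than $(1-\eps)\kappa h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $g$ with $\E\xi_g\leq(1+\eps/2)\kappa g$. Concatenate $\lfloor h/g\rfloor$ shortest chains of height $g$ and one of height less than $g$, breaking ties uniformly at random. The pieces are independent, their lengths have exponential tails, and their horizontal displacements are symmetric and bounded by their lengths. So (i) follows from Bernstein's inequality. The same construction gives $\E(\xi_h/h-\kappa)^+\to0$. As $\E\xi_h\geq\kappa h$, we conclude that $\xi_h/h\to\kappa$ in probability.

For (ii) we use a block argument, as in \cite{Kes}. Let $g$ now be a large constant, and put $m=\lfloor h/g\rfloor$. Given a chain that violates (ii), choose for $0\leq i\leq m$ a point $z_i$ of the chain in row $ig$ or $ig-1$. Obtain $z_i'$ by rounding its first coordinate to the nearest multiple of $\eps\kappa g/4$. Measured in these units, the horizontal increments of $(z_i')$ are integers whose absolute values sum to $O(m/\eps)$. So there are at most $C^m$ possible sequences $(z'_i)$, where $C$ depends on $\eps$ but not on $g$.

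Call $i$ \emph{fast} if some chain from $z_{i-1}'$ to the row of $z'_i$ has length less than $(1-\eps/4)\kappa g$. At least $\eps m/4$ indices are fast, since otherwise the given chain has length at least $(1-\eps/4)m\cdot(1-\eps/2)\kappa g>(1-\eps)\kappa h$. For a fixed sequence $(z_i')$, the indices are fast independently, each with a probability that tends to zero as $g\to\infty$. If $g$ is large, the union bound shows that (ii) fails with probability at most $e^{-m}$.
\end{proof}

\subsection{Comparison with growing squares}
Fix $\eps\in(0,1/10]$. A cell is \emph{passable} if, whenever the line bordering any one of its sides is infected, that line and the initial sites in the cell infect the cell within $(1+\eps)\ell/v$ steps. For a square $Q$ consider the following two events.
\begin{itemize}
\item[(R1)] Every segment within distance $2\ell$ of $Q$ is occupied, and every cell meeting $Q$ is passable.
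\item[(R2)] Every chain of sites of $A\cap Q$, in any direction, with height at least $\ell-2$ has length greater than $(1-\eps)\ell/v$. Also, no square of side $\ell^2$ contains $p^{-2}$ disjoint internally spanned droplets $D\subset Q$ with $\phi(D)\geq p^{-1/3}$.
\end{itemize}
Note that (R2) is a decreasing event.

\begin{lemma}\label{le:regular}
A cell is passable with probability at least $1-\exp(-p^{-3})$. If $Q$ has side at most $K^4$, then \textup{(R1)} and \textup{(R2)} hold with probability at least $1-\exp(-p^{-3/2})$.
\end{lemma}

\begin{proof}
Let $p'=-\log(1-p)\sim p$. We may generate $A$ by including $(x,y)$ when $[p'x,p'(x+1))\times\{y\}$ contains a Poisson point. Chains then correspond to chains, with lengths divided by $p'$ up to an error of $1$ per step. Apply Lemma \ref{le:fpp} with $\eps/2$ and $h\in\{\ell-2,\ell\}$, noting that $\ell^{2/3}/p=o(\ell)$ and $\ell^{1/3}\geq p^{-4}$. Together with Lemma \ref{le:chain} and the union bound, this deals with passability, with (R1) and with the first part of (R2).

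Let $k=p^{-1/3}$. Each droplet in the second part of (R2) contains an internally spanned droplet with semi-perimeter in $[k,2k]$. A given droplet of that size has at most $k^2$ sites, so it is internally spanned with probability at most $(2ekp)^{k/2}\leq e^{-k}$. Hence a given square of side $\ell^2$ violates the condition with probability at most $(\ell^8e^{-k})^{p^{-2}}\leq\exp(-p^{-2})$.
\end{proof}

\begin{lemma}\label{le:fast}
Suppose that $Q$ satisfies \textup{(R1)} and that $x\in X$ lies in a cell contained in $Q$. Then the sites of $\{x\}^r\cap Q$ are in $[A\cap Q]_t$ for $t=(1+2\eps)r/v+2\ell^2$.
\end{lemma}

\begin{proof}
The cell of $x$ is infected by time $\ell^2$. The infection then moves along its row and its column of cells, taking at most $(1+\eps)\ell/v$ steps per cell. By (T2), all the cells in $Q$ that meet $\{x\}^r$ are infected after $O(r+\ell)$ more steps. There remain at most $4\ell$ lines at the edges of $Q$. Since all segments are occupied, each takes at most $\gamma$ steps.
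\end{proof}

\begin{lemma}\label{le:slow}
Suppose that $Q$ satisfies \textup{(R2)}. Let $S$ be a finite union of rectangles containing every internally spanned critical droplet in $Q$. Then each component of $[A\cap Q]_t$ of diameter at least $\gamma$ lies in one rectangle of $\cl{S^r}$, where $r=(1+3\eps)vt+2\ell$.
\end{lemma}

\begin{proof}
Let $V=[(A\cap Q)\setminus S]$. Its components have semi-perimeter less than $\gamma/2$, as otherwise some critical droplet would be spanned by sites outside $S$. Put $s=\lfloor(1-2\eps)\ell/v\rfloor$.

We claim that for any rectangle $R$, every site of $[R\cup V]_s\setminus V$ lies in $R^{\ell-1}$. If not, then after a rotation and a translation, $[H\cup V]_s\setminus V$ contains a site in a row $y\geq\ell$. Take the droplets $D_i$ given by Lemma \ref{le:wave}, stopping at the first $k$ with $d_k\geq\ell$. Then $k\leq\ell$, and the $D_i$ lie in a square of side $\ell^2$. For each $i$ and each row in $(d_{i-1},d_i]$, choose a site of $A\cap D_i$ in that row if there is one. The top and bottom rows of $D_i$ are occupied, no two consecutive rows are unoccupied, and $b_i\leq d_{i-1}+2$. So the chosen sites form a chain of height at least $\ell-2$. By the second part of (R2), its length is at most
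\[
s+2\sum_i\phi(D_i)^2\leq s+2\ell p^{-2/3}+2p^{-2}\gamma^2\leq(1-\eps)\ell/v.
\]
This contradicts the first part of (R2), and proves the claim.

Let $S_k=\cl{S^{k\ell}}$. We show by induction that $[A\cap Q]_{ks}\subset S_k\cup V$; this is clear for $k=0$. For each rectangle $R$ of $S_{k+1}$, let $R^-$ be obtained by moving its sides inwards by $\ell$. The rectangles $R^-$ are disjoint and cover $S^{k\ell}$, so they cover $S_k$. By the claim, all neighbours of sites of $[R^-\cup V]_s\setminus V$ lie in $R$. The rectangles $R$ are disjoint, so for $s$ steps the process started from $V\cup\bigcup_RR^-$ is the union of the processes started from the sets $V\cup R^-$. This completes the induction.

Now take $k=\lceil t/s\rceil$. Distinct rectangles $R^-$ are more than $2\ell$ apart, so no component of $V$ joins two of them. Hence each component of $S_k\cup V$ either is a component of $V$ or lies in one rectangle of $S_{k+1}$. Finally, $(k+1)\ell\leq r$.
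\end{proof}

\section{Bootstrap percolation of Poisson squares}\label{se:squares}

In this section we consider closed unit squares centred at the points of a Poisson process of intensity $q\to0$. A rectangle is \emph{spanned} if it equals $\cl S$ for a union $S$ of finitely many of these squares.

For $z>0$ define $g(z)>0$ by $\int_0^1ze^{(g(z)-z)y}\,dy=1$. In terms of $w=g(z)-z\in\R$ we have
\[
z=\frac w{e^w-1},\qquad g(z)=\frac{w}{1-e^{-w}}.
\]
Both are convex functions of $w$, the first decreasing and the second increasing. So $g$ is convex and decreasing, with $g(z)\to\infty$ as $z\to0$. Its graph is symmetric in the diagonal and $g(1)=1$, whence
\[
\int_0^\infty g(z)\,dz=2\int_0^1(g(z)-z)\,dz=2\int_0^\infty\frac{w\,dw}{e^w-1}=\frac{\pi^2}3.
\]
(This integral was evaluated by Holroyd, Liggett and Romik \cite{HLR}.)

Say that a set of reals \emph{crosses} an interval if it meets every subinterval of length $1$. Let $\psi(x)$ be the probability that a Poisson process of rate $z$ crosses an interval of length $x$. Then
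\begin{equation}\label{eq:gap}
e^{-g(z)x}\leq\psi(x)\leq e^{-g(z)(x-1)}.
\end{equation}
Indeed, these inequalities hold for $x<1$. For $x\geq1$ all three functions satisfy $f(x)=\int_0^1ze^{-zy}f(x-y)\,dy$, and the kernel has mass less than $1$, so the supremum of any violation is zero.

\begin{lemma}\label{le:sqlower}
Let $b\geq1/q$. With probability at least $\exp(-(2\pi^2/3+o(1))/q)$, there is a union $S$ of $O(b)$ squares centred in $[0,b]^2$ with $[0,b]^2\subset\cl S$.
\end{lemma}

\begin{proof}
Let $d=\lceil q^{-1/2}\rceil$ and $a_j=\min\{jd,b-1\}$. Ask for a centre in $[x,x+1/2]^2$ for each $x\in\{0,\frac12,\dots,d-\frac12\}\cup\{b-1,b-\frac12\}$. For each $j\geq1$ with $a_j<b-1$, ask also that the first coordinates of the centres in $[0,b]\times[0,a_j]$ cross $[a_j-1,a_{j+1}+1]$, and the same with the coordinates exchanged.

If all this happens, then merging covers in turn $[0,a_1]^2,[0,a_2]^2,\dots,[0,b-1]^2$ and $[0,b]^2$, and each stage needs only $O(d)$ squares. By Harris's inequality and \eqref{eq:gap}, the probability is at least
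\[
(q/5)^{2d+2}\exp\Big(-2(d+2)\sum_{j\geq1}g(qjd)\Big)\geq(q/5)^{2d+2}\exp\Big(-\frac{2(d+2)}{qd}\cdot\frac{\pi^2}{3}\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{le:squpper}
For every $\eps>0$ there is $Z$ such that, for small $q$, the probability that a given unit square meets a spanned rectangle with semi-perimeter in $[Z/q,2Z/q]$ is at most $\exp(-(1-\eps)2\pi^2/(3q))$.
\end{lemma}

\begin{proof}
Let $h(z)=(1-\eta)g(z+\eta)$ and $G(z)=\int_0^zh$. Choose $\eta>0$ and $Z$ so that $G(Z/2)\geq(1-\eps/2)\pi^2/3$. Following \cite{Hol}, let $W(a,b)$ be the infimum of $\int h(y)\,dx+h(x)\,dy$ over increasing staircase paths from $(0,0)$ to $(a,b)$. We need two properties of $W$. The first is
\begin{equation}\label{eq:Wlower}
W(a,b)\geq2G\big((a+b)/2\big).
\end{equation}
To see this, let $U$ be the symmetric function given by $U(a,b)=2G(a)+(b-a)h(a)$ for $a\leq b$. The convexity of $h$ gives $\partial_aU\leq h(b)$ and $\partial_bU\leq h(a)$, so $W\geq U$. The concavity of $G$ gives $U(a,b)\geq2G((a+b)/2)$. The second property is
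\begin{equation}\label{eq:Wsub}
W(a,b)\leq W(a',b')+W(a'',b'')
\end{equation}
whenever $a',a''\leq a\leq a'+a''$ and $b',b''\leq b\leq b'+b''$. For this, follow a path to $(a',b')$ by the image of a path to $(a'',b'')$ under $(x,y)\mapsto(\min\{a'+x,a\},\min\{b'+y,b\})$. This map decreases no coordinate and lengthens no step, so it does not increase the integral.

The \emph{hull} of a rectangle is the smallest rectangle with integer corners that contains it. For a rectangle $R$ with integer corners and sides $a/q$ and $b/q$, write $W(R)=W(a,b)$ and $\|R\|=a+b$. Let $I(R)$ be the event that $R$ is the hull of a spanned rectangle. It is increasing and depends only on the squares contained in $R$. Choose $\zeta>0$ so small that
\[
g(2\zeta)\geq2h(0)\qquad\text{and}\qquad e^{4g(\eta)}\zeta\leq\eta\,g(3Z+\eta).
\]
We prove by induction on $j\geq2$ that there is a constant $C_j$ with
\begin{equation}\label{eq:IR}
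\P(I(R))\leq q^{-C_j}e^{-W(R)/q}\qquad\text{whenever }\|R\|\leq\min\{j\zeta,3Z\}.
\end{equation}
The lemma then follows from \eqref{eq:Wlower} and the union bound over $q^{-O(1)}$ hulls.

Let $j=2$ and, say, $a\geq b$. If $I(R)$ holds, the first coordinates of the centres in $R$ cross a given interval of length $a/q-2$. They have rate at most $2\zeta$, so $\P(I(R))\leq e^{-g(2\zeta)(a/q-3)}$. As $W(R)\leq2h(0)a$, this gives \eqref{eq:IR}.

Now let $\|R\|>2\zeta$ and suppose that $I(R)$ holds. In the merging process that witnesses $I(R)$, consider the first rectangle whose hull $S$ satisfies $\|S\|>\|R\|-\zeta$. It is formed from two rectangles spanned by disjoint sets of squares, whose hulls $S',S''$ satisfy $\|S'\|,\|S''\|\leq\|R\|-\zeta$. Furthermore the following event $F$ occurs: on each axis, the projections of the squares contained in $R$ but not in $S$ cover the projection of $R$, except for the projection of $S$ and a unit interval at each end. The event $F$ is independent of the squares contained in $S$.

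Let $S$ have sides $a/q$ and $b/q$, and let $R$ have sides $(a+\alpha)/q$ and $(b+\beta)/q$, so $\alpha,\beta\leq\zeta$. A square contained in $R$ but not in $S$ sticks out of $S$ horizontally only, vertically only, or both ways, and these three classes are independent. The number $Y$ in the third class is Poisson with mean $\alpha\beta/q$. Given the third class, $F$ requires the first coordinates of the centres in the first class to cross at most $Y+2$ disjoint intervals, of total length at least $\alpha/q-Y-2$. These coordinates have rate at most $b+\eta$. By \eqref{eq:gap}, the conditional probability is at most $\exp\big(g(\eta)(2Y+4)-\alpha g(b+\eta)/q\big)$. The second class is treated in the same way. Averaging over $Y$,
\begin{align*}
\P(F)&\leq C\exp\Big(\frac{e^{4g(\eta)}\alpha\beta-\alpha g(b+\eta)-\beta g(a+\eta)}q\Big)\\
&\leq C\exp\Big(-\frac{\alpha h(b)+\beta h(a)}{q}\Big)\leq Ce^{-(W(R)-W(S))/q}.
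\end{align*}
By the BK inequality, the induction hypothesis and \eqref{eq:Wsub}, the events $I(S')$ and $I(S'')$ occur disjointly with probability at most $q^{-2C_{j-1}}e^{-W(S)/q}$. Summing over the $q^{-O(1)}$ choices of $S,S',S''$ gives \eqref{eq:IR}.
\end{proof}

\section{Near the critical probability}\label{se:near}

\subsection{Proof of Theorem \ref{th:crit}}
Let $Y$ be the set of points of $X$ in the grid. We discard the events that (R1) or (R2) fails for the grid, that the grid contains a straddling droplet, and that $X$ has a point in a cell that meets the grid without being contained in it. By Lemmas \ref{le:K} and \ref{le:regular} these have total probability $o(N^2)$, while $\P(Y\neq\emptyset)=1-e^{-N^2}=\Theta(N^2)$. In what remains, every internally spanned critical droplet in the grid lies in $Y^\ell$, and the grid percolates if and only if $Y\neq\emptyset$. In particular
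\begin{equation}\label{eq:percprob}
\P(T<\infty)=(1+o(1))\big(1-e^{-N^2}\big).
\end{equation}

For $Y\neq\emptyset$, let $\rho\leq n$ be least such that $\cl{Y^\rho}$ covers the grid, regarded as a real square of side $n$. Lemma \ref{le:fast} with (T4), and Lemma \ref{le:slow} with $S=Y^\ell$, give
\[
T\leq(1+2\eps)(\rho+1)/v+2\ell^2+O(|Y|n)\qquad\text{and}\qquad\rho\leq(1+3\eps)vT+4\ell.
\]
Here $\ell^2=o(n)$ and $\eps$ is arbitrary. Given that it is non-empty, the rescaled set $Y$ converges to $Y_a$ in total variation. So, conditionally on percolation, $(vT-\rho)/n\to0$ in probability and $\rho/n\to R_a$ in distribution.\qed

\subsection{Lower bounds}
Put
\[
\tau(x)=\frac{\pi K}{v\sqrt{12\log x}}\qquad\text{and}\qquad u=K\sqrt{\frac{\log N}p}.
\]

\begin{lemma}\label{le:quiet}
Fix $\eps\in(0,1/10]$, and let $x\to\infty$ with $x\leq1/p$. Let $Q$ be a square of side $m\in[K,Kp^{-2}]$, and let $t=(1-5\eps)\tau(x)$. The probability that every component of $[A\cap Q]_t$ has diameter at most $K\log x$ is at least
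\[
(1-o(1))\exp\big(-(m/K)^2x^{-2-\eps}\big)-\exp(-p^{-3/2}).
\]
\end{lemma}

\begin{proof}
Let $S$ be the union of the internally spanned cells that meet $Q$, let $Y$ be the set of points of $X$ in these cells, and put $r=(1-\eps)v\tau(x)$. Let $E$ be the event that all rectangles of $\cl{S^{r-\ell}}$ have semi-perimeter at most $K\log x$. This is a decreasing event for $A$.

Taking $2r$ as the unit of length, $X$ has intensity $q=4r^2/K^2=(1-\eps)^2\pi^2/(3\log x)$, and the bound in Lemma \ref{le:squpper} is at most $x^{-2-2\eps}$. We have $S^{r-\ell}\subset Y^r$ and $2rZ/q=o(K\log x)$. So if $E$ fails, then some squares of $Y^r$ span a rectangle of the size considered in that lemma. Covering the cells that meet $Q$ by $O(m^2/r^2)$ squares of side $2r$ and using Harris's inequality, we get $\P(E)\geq\exp(-(m/K)^2x^{-2-\eps})$.

The event that $Q$ satisfies (R2) and contains no straddling droplet is also decreasing, and has probability $1-o(1)$. If it holds together with $E$ and (R1), then Lemma \ref{le:slow} applies to $S$ and gives the conclusion. The bound follows from Harris's inequality and Lemma \ref{le:regular}.
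\end{proof}

In the next two lemmas $\Lambda$ is as in Theorem \ref{th:order}. If $N\to\infty$ and $p\log N\to0$, then
\begin{equation}\label{eq:Lambda}
\Lambda\leq\min\{N,1/p\}\leq\Lambda^2.
\end{equation}

\begin{lemma}\label{le:lower}
If $N\to\infty$ and $p\log N\to0$, then with high probability $T\geq(1-o(1))\tau(\Lambda)$ and $T\geq cu$.
\end{lemma}

\begin{proof}
Let $t=(1-5\eps)\tau(\Lambda)$. If $N\leq\Lambda^{1+\eps/3}$, apply Lemma \ref{le:quiet} to the whole grid with $x=\Lambda$. Since $K\log\Lambda<n$, it gives $T>t$ with high probability. Otherwise $\Lambda=1/(p\sqrt{\log N})$ and $Np\geq N^{c}$ for some $c=c(\eps)>0$. So the grid contains at least $N^c$ disjoint squares of side $K/p$. Each satisfies the conclusion of Lemma \ref{le:quiet}, independently, with probability at least
\[
\tfrac12\exp(-\Lambda^{-\eps}\log N)-\exp(-p^{-3/2})=N^{-o(1)}.
\]
With high probability one of them does. As $t=o(K/p)$, it follows from (T1) that its central part is not fully infected at time $t$.

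For the second bound we may assume that $\log N\geq p^{-1/2}$, since otherwise $u=o(\tau(\Lambda))$. As in \cite{BBS}, we look for a long thin region without critical droplets. Let $t=cu$, let $Q$ be a square of side $3t$, and let $\Sigma$ be the horizontal strip of height $6vt$ through its middle. By Lemma \ref{le:K} and Harris's inequality, with probability at least $\frac12\exp(-Cpt^2/K^2)\geq1/N$ (for small $c$), $Q$ satisfies (R2) and no internally spanned critical droplet in $Q$ meets $\Sigma$. Apply Lemma \ref{le:slow} with $S=Q\setminus\Sigma$. Since $r<2vt$, the two rectangles of $S^r$ do not meet. So, by (T1), the central square of side $2\gamma$ is not fully infected at time $t$. The grid contains $N^{2-o(1)}$ disjoint copies of $Q$, and with high probability this happens in one of them.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{le:upper}
If $N\to\infty$ and $p\log N\to0$, then with high probability $T\leq(1+o(1))\tau(\Lambda)+Cu$.
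\end{lemma}

\begin{proof}
Fix a small $\eps>0$, put $\delta=\eps/10$, and let
\[
r_0=(1+\eps)v\tau(\Lambda),\qquad r=\max\big\{r_0,K\sqrt{p\log N}\big\}=o(K).
\]
Let $w\sim K\Lambda^\delta$ be a multiple of $\ell$, and put $M=\lfloor\min\{n,Kp^{-1}\Lambda^{-\delta}\}/w\rfloor$ and $L=Mw$. By \eqref{eq:Lambda}, $1\leq M\leq\Lambda^2$. The grid is covered by four squares of side $n'L$, where $n'=\lfloor n/L\rfloor$, so it is enough to bound the percolation time of $[n'L]^2$. Tile this square by \emph{boxes} of side $w$, and group them into \emph{superboxes} of side $L$. Since $n\leq K^3$, Lemmas \ref{le:regular} and \ref{le:fast} show that with high probability, by time
\[
t_1=(1+2\eps)r/v+2\ell^2,
\]
each point $x\in X$ in the square has infected the part of $\{x\}^r$ inside it. From then on we use only these infected sites.

Call a box \emph{active} if it contains a set $Y$ of $O(w/r_0)$ points of $X$ such that $\cl{Y^{r_0}}$ covers it. By Lemma \ref{le:sqlower} with $q=(1+\eps)^2\pi^2/(3\log\Lambda)$, this has probability at least $\Lambda^{-2+\eps}$. By (T4), an active box fills within $O(w^2/r_0)=o(\tau(\Lambda))$ steps after time $t_1$.

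Next, cut a box into $k=\lceil w/r\rceil$ horizontal strips of equal height. Let $\chi_i$ be the distance from the left side of the box to the first point of $X$ to its right at the height of the $i$th strip. The $\chi_i$ are independent exponential variables with mean at most $2K^2/r$. Call the box \emph{traversable} if $\max_i\chi_i<w$ and $\sum_i\chi_i\leq4kK^2/r$, and the same holds for vertical strips. This depends only on the points in the box. It fails with probability at most
\[
2ke^{-wr/2K^2}+2e^{-ck}\leq M^{-1}e^{-b},\qquad\text{where }b=c'wr/K^2\geq\Lambda^{\delta/2}
\]
and $c'>0$ is a constant. At time $t_1$ a traversable box is crossed in each direction by an infected chain of length $O(wK^2/r^2)=O(w\log\Lambda)$. By Lemma \ref{le:chain}, it then fills within $O(w\log\Lambda)$ steps once a neighbouring box has filled.

A superbox is \emph{good} if it has a row and a column of traversable boxes, each containing an active box. By (T2), a good superbox fills by time $t_1+o(\tau(\Lambda))+O(L\log\Lambda)=t_1+o(\tau(\Lambda))$. A given row is unsuitable with probability at most $e^{-a}+e^{-b}$, where $a=M\Lambda^{-2+\eps}$. This is at most $e^{-\min\{a,b\}/2}$: for $a\geq2$ that is clear, and for $a<2$ we have $e^{-a/2}-e^{-a}\geq c\Lambda^{-2}\geq e^{-b}$. The $M$ rows are independent, and so are the $M$ columns. Hence a superbox is bad with probability
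\[
\theta\leq2\exp\big(-c\min\{M^2\Lambda^{-2+\eps},\,Lr/K^2\}\big).
\]

If $n\leq Kp^{-1}\Lambda^{-\delta}$, then $n'=1$ and $M^2\Lambda^{-2+\eps}\geq c\Lambda^{\eps-2\delta}$. So the only superbox is good with high probability. Otherwise $M^2\Lambda^{-2+\eps}\geq c\Lambda^{\eps-4\delta}(p\Lambda)^{-2}\geq\log N$, and again $\theta\to0$. Put $j=\lceil3\log N/\log(1/2\theta)\rceil$, and run the modified process on superboxes, starting from the good ones. By (T3), the probability that it has not finished after $j$ steps is at most $4n'^2(2\theta)^{\min\{j,n'/2\}}$. This is $o(1)$, since $n'\leq N$. By (T2), these steps take time
\[
2Lj=O\big(L+K^2(\log N)/r\big)=o(\tau(\Lambda))+O(u).
\]
Since $t_1\leq(1+4\eps)\tau(\Lambda)+O(u)$ and $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:order}]
Under the hypothesis of (ii) we have $u=o(\tau(\Lambda))$, so (ii) follows from Lemmas \ref{le:lower} and \ref{le:upper}. Let $f=f(n,p)$ be the sum of three terms in (i). We claim that
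\begin{equation}\label{eq:tight}
T/f\text{ and }f/T\text{ are bounded in probability whenever }p\to0\text{ and }N\to\infty.
\end{equation}
Passing to a subsequence, either $p\log N\to0$ or $p\log N$ is bounded away from zero. In the first case $(\log n)/p=O(p^{-2})$ is negligible, and the claim follows from the same two lemmas and \eqref{eq:Lambda}. In the second case $\liminf p\log n>\lambda$ and the first term of $f$ is $O(u)$, so the claim follows from \eqref{eq:BBSsmall} and Lemma \ref{le:K}.

Thus percolation occurs with high probability and $t(n,p)=\Theta(f)$. The constants are absolute, since otherwise a diagonal sequence would contradict \eqref{eq:tight}.
\end{proof}

\section{Concentration}\label{se:conc}

For a droplet $J\subset[n]^2$, let $E_J(t)$ be the event that $J$ is not fully infected at time $t$. Suppose the grid is partitioned into droplets $J$ with sides of order $\sigma$. By (T1), these can be split into $O((1+t/\sigma)^2)$ classes so that within each class the events $E_J(t)$ are independent. For each class, $\P(T\leq t)\leq\exp(-\sum\P(E_J(t)))$, the sum being over that class. Hence
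\begin{equation}\label{eq:sum}
\sum_J\P(E_J(t))\leq C\Big(1+\frac t\sigma\Big)^2\log\frac1{\P(T\leq t)}.
\end{equation}

\begin{lemma}\label{le:drop}
Let $t\geq d\geq0$, $\sigma\geq20$ and $20(t+\sigma)\leq m\leq n$. Suppose that, with probability at least $1-\eta\geq1/2$, the process on $[m]^2$ has both of the following properties:
\begin{enumerate}
\item at time $d$, every infected component has diameter at most $\sigma$;
\item at time $d+\sigma$, every site is infected.
\end{enumerate}
Then $\P(T>t+6\sigma)\leq C\eta(1+t/\sigma)^2\log\big(1/\P(T\leq t)\big)$.
\end{lemma}

\begin{proof}
Partition the grid into droplets with sides between $\sigma/5$ and $\sigma/2$. By \eqref{eq:sum}, it suffices to show that $\P(E_J(t+6\sigma))\leq2\eta\,\P(E_J(t))$ for each of them. By (T1), we may replace the grid by a subsquare $Q$ of side $m$ containing all its sites within distance $t+6\sigma$ of $J$. We write $A$ for $A\cap Q$.

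Let $G$ be the event (i) for $Q$; it is decreasing. The sites responsible for infecting a site by time $d$ lie in its component at time $d$. Together with (T1), this shows that on $G$, for all $x$ and all $s\geq d$,
\begin{equation}\label{eq:local}
x\in[A]_s\quad\Longrightarrow\quad x\in[A\cap B(x,s-d+\sigma)]_s.
\end{equation}
Let $J^+$ be the set of sites within distance $t-d+\sigma$ of $J$, and let $E'$ be the decreasing event that $J\not\subset[A\cap J^+]_t$. By \eqref{eq:local}, $E'\cap G\subset E_J(t)$. So Harris's inequality gives $\P(E')\leq2\P(E_J(t))$.

Let $F$ be the event that some $z\in Q$ with $B(z,2\sigma)\cap J^+=\emptyset$ satisfies $z\notin[A\cap B(z,2\sigma)]_{d+\sigma}$. It is independent of $E'$. By \eqref{eq:local}, it cannot occur if (i) and (ii) hold, so $\P(F)\leq\eta$.

Suppose that $x\in J$ is uninfected at time $t+6\sigma$. Then $E'$ holds. By (T3), some $z$ at distance $t-d+5\sigma$ from $x$ is uninfected at time $d+\sigma$. The ball $B(z,2\sigma)$ is at distance at least $t-d+2\sigma$ from $J$, so $F$ holds as well. Thus $\P(E_J(t+6\sigma))\leq\P(E')\P(F)$, as required.
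\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conc}]
If $p$ is bounded away from zero, then \eqref{eq:BBSlarge} applies, so assume that $p\to0$. Holroyd's threshold gives $\liminf p\log n\geq\lambda$, and then \eqref{eq:percprob} shows that $N\to\infty$. We may assume that $p\log(1/p)\log N$ has a limit $\alpha\in[0,\infty]$. The case $\alpha=0$ is Theorem \ref{th:order}(ii).

Let $\alpha>0$, fix a small $\eps>0$, and let $t$ be least with $\P(T\leq t)\geq\eps$. By \eqref{eq:tight}, $t=\Theta(f(n,p))$. It is enough to show that $T\leq(1+O(\eps))t$ with high probability, with an absolute implied constant. For this we verify the hypotheses of Lemma \ref{le:drop} with $\eta=o(1)$, $\sigma\leq7\eps t$ and $t/\sigma$ bounded.

Suppose first that $\alpha<\infty$, and put $\tau_0=\tau(1/p)$. Then $t=O(\tau_0)$, and $t\geq(1-o(1))\tau_0$ by Lemma \ref{le:lower}. Take $m=K/p$, $d=(1-5\eps)\tau_0$ and $\sigma=6\eps\tau_0$. Property (i) holds with high probability by Lemma \ref{le:quiet} with $x=1/p$. So does (ii), because Theorem \ref{th:order}(ii) gives $T(m,p)=(1+o(1))\tau_0$.

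Suppose now that $\alpha=\infty$. Take $m=\max\{40t,K/p\}$, $d=0$ and $\sigma=\eps t$. Property (i) fails with probability at most $m^2(4p)^\sigma=o(1)$. We have $\log(m/K)=O(\log(1/p)+\log\log n)=o(\log N)$, and both $\tau(1/p)$ and $(\log K)/p$ are $o(u)$. Hence $m\leq n$ and $f(m,p)=o(t)$. By \eqref{eq:tight}, (ii) holds with high probability.
\end{proof}

\section{Fluctuations for small $p$}\label{se:window}

We begin with the deterministic lemma that provides a straight corridor.

\begin{lemma}\label{le:straight}
Let $C_0\geq1$, and consider the modified process on a grid of side greater than $(C_0+2)m$. Let $Z$ be a component of the initially uninfected set. If $|Z|\leq C_0m$ and some $x\in Z$ is uninfected at time $2m$, then $Z$ contains at least $m/(4C_0+2)$ consecutive sites of a row or column.
\end{lemma}

\begin{proof}
For some $k<m$, at most $C_0$ sites of $Z$ become infected at step $k+1$. Let $Y\subset Z$ be the component of $x$ in the uninfected set at time $k$. By (T3), $Y$ contains a monotone path with $m$ steps, so we may assume that the columns meeting $Y$ form an interval $I$ with $|I|\geq m/2$. Also $Y$ is too small to meet both the top and the bottom row of the grid; say it misses the top row.

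For $i\in I$, let $y(i)$ be the height of the highest site of $Y$ in column $i$. If $y(i)>y(i')$ for a neighbour $i'\in I$ of $i$, then at time $k$ the site $(i,y(i))$ has an infected neighbour above it and another beside it. It therefore becomes infected at step $k+1$. So $y$ changes value at most $2C_0$ times, and is constant on at least $|I|/(2C_0+1)$ consecutive columns.
\end{proof}

For the rest of the section we assume the hypotheses of Theorem \ref{th:window}, and constants may depend on the sequence $p(n)$. By Lemma \ref{le:K} we have $\log N=\Theta(\log n)$ and $c/p\leq\log n\leq K^{2-c}$. Hence $f(n,p)=\Theta(u)$, and any $t=\Theta(u)$ satisfies
\begin{equation}\label{eq:scales}
p^2t^2/K^2=\Theta(p\log n),\qquad\ell^2\log n=o(pt),\qquad t=o(n),\qquad t\leq K^2.
\end{equation}

\begin{lemma}\label{le:squeeze}
Let $t=\Theta(u)$. There are $c,C>0$ such that, for each fixed $y\geq1$ and all large $n$, every droplet $J\subset[n]^2$ with sides at most $t$ satisfies
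\[
\P\big(E_J(t+Cyt/\log n)\big)\leq Ce^{-cy}\,\P(E_J(t))+3n^{-3}.
\]
\end{lemma}

\begin{proof}
Let $r$ be the largest multiple of $\ell$ not exceeding $vt/10$. We shall choose large constants $M$ and $C_0$, in this order. Put $L=Mr$ and $m=\lfloor t/8L\rfloor=\Theta(1/p)$. After reflecting the grid, we can find a subsquare $Q$ that contains all sites of the grid within distance $2t$ of $J$, whose top and right sides are further than $2t$ from $J$, and whose side is a multiple of $L$ between $(C_0+6)t$ and $(C_0+7)t$. By (T1), we may replace the grid by $Q$. We position the cells so that they tile $Q$, and group them into \emph{blocks} of side $r$ and \emph{boxes} of side $L$.

\medskip
\noindent\emph{Step 1: fixing the background.}
Construct $A$ from $X$ and $A^\circ$ as in Section \ref{se:K}. For a set of points $Y$, let $A(Y)$ be the union of $A^\circ\cap Q$ and the cells of $Q$ that contain a point of $Y$. Let $\mathcal E(s)$ be the set of $Y$ for which $J\not\subset[A(Y)]_s$. Since $A\cap Q\subset A(X)\subset[A\cap Q]_{\ell^2}$, we have
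\begin{equation}\label{eq:sandwich}
E_J(s+\ell^2)\subset\{X\in\mathcal E(s)\}\subset E_J(s).
\end{equation}

Call a cell \emph{defective} if it is not passable for $A^\circ$, with $\eps=1/10$. Cells are defective independently, with probability at most $2\exp(-p^{-3})$, and $Q$ has at most $K^5$ cells. So with probability at least $1-n^{-3}$ there are at most $\log n$ defective cells in $Q$. We fix such an $A^\circ$; until the last paragraph, probabilities refer to $X$ alone.

A row or column of cells of $Q$ is \emph{clean} if it has no defective cell, and a cell is \emph{clean} if its row and column are. By \eqref{eq:scales}, at least half the cells of every block are clean. Infection moves along a clean row or column in at most $2\ell/v$ steps per cell.

\medskip
\noindent\emph{Step 2: finding a corridor.}
A block is \emph{seeded} if one of its clean cells contains a point. By (T2), such a block is infected by time $2r/v+2r\leq t/4$. A box is \emph{good} if its seeded blocks fill it in the modified process on blocks, and \emph{bad} otherwise. A good box is infected by time $t/4+2rM^2\leq t/2$.

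Suppose the points are Poisson with intensity at least $K^{-2}/2$. Then each block is unseeded with probability at most $e^{-r^2/4K^2}$, and $r^2/K^2=\Theta(p\log n)$ is bounded away from zero. At any fixed positive density, the modified process fills $[M]^2$ with probability tending to $1$ as $M\to\infty$ (this follows from \cite[Theorem 4]{Hol} by monotonicity). So we can fix $M$ such that a box is bad with probability at most $1/20$. This probability is also at most $M^2e^{-r^2/4K^2}$. Combining the two bounds, it is at most
\[
\theta=\tfrac1{10}e^{-cp\log n}.
\]

At most $(3e)^k$ connected sets of $k$ boxes contain a given box \cite[pp.~129--132]{CiM}, and $Q$ has $O(p^{-2})=O((\log n)^2)$ boxes. So we can fix $C_0$ such that, with probability at least $1-n^{-3}$, every component of bad boxes has size at most $C_0m$.

If $X\in\mathcal E(t)$, then by (T2) some box is uninfected after $2m$ steps of the modified process on boxes started from the good ones. Let $j$ range over the $O(1/p)$ rows and columns of boxes. Let $\mathcal C_j$ be the set of point configurations for which line $j$ contains $\lceil m/(4C_0+2)\rceil$ consecutive bad boxes. By Lemma \ref{le:straight}, for all $s\geq0$,
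\begin{equation}\label{eq:corridor}
\P(X\in\mathcal E(t+s))\leq\sum_j\P(X\in\mathcal E(t+s)\cap\mathcal C_j)+n^{-3}.
\end{equation}
Under any intensity that is at least $K^{-2}/2$, the probability of $\mathcal C_j$ is at most $O(1/p)\,\theta^{m/(4C_0+2)}\leq n^{-c_1}$, for a constant $c_1>0$.

\medskip
\noindent\emph{Step 3: narrowing the corridor.}
Put $\delta=y/\log n$ and $s=(\delta L/\ell+1)\cdot2\ell/v$. Suppose that line $j$ is a row, occupying heights $[h,h+L]$; columns are treated in the same way, with points moving to the left. Define a bijection $\Phi_j$ of the plane as follows. On the infinite vertical strips through the clean columns of cells, it preserves the first coordinate and sends height $z$ to
\[
z-\frac{\delta}{1+\delta}\min\big\{(z-h)^+,L\big\}.
\]
Elsewhere it is the identity.

A point $x\in X\cap Q$ either stays where it is or moves at most $\delta L$ down a clean column. So the cell of $\Phi_j(x)$ is contained in $[A(X)]_s$, and $A(\Phi_j(X\cap Q))\subset[A(X)]_s$. The points that $\Phi_j$ brings into $Q$ from outside lie within $L$ of its top side, and cannot affect $J$ by time $t$. Therefore
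\begin{equation}\label{eq:move}
X\in\mathcal E(t+s)\cap\mathcal C_j\quad\Longrightarrow\quad\Phi_j(X)\in\mathcal E(t)\cap\mathcal C_j',
\end{equation}
where $\mathcal C'_j=\{Y:\Phi_j^{-1}(Y)\in\mathcal C_j\}$.

Let $U_j$ be the image under $\Phi_j$ of the part of line $j$ that lies in clean columns. It is a subset of line $j$, and $\mathcal C_j'$ depends only on the points in $U_j$. The process $\Phi_j^{-1}(X)$ has intensity at least $K^{-2}/(1+\delta)$, so $\P(X\in\mathcal C_j')\leq n^{-c_1}$. The process $\Phi_j(X)$ has intensity $(1+\delta)K^{-2}$ on $U_j$ and $K^{-2}$ elsewhere.

Condition on the points outside $U_j$. The event $\mathcal E(t)\cap\mathcal C_j'$ is then an increasing function of the indicators that finitely many disjoint regions of $U_j$ are empty. Its conditional probability $a$ under $X$ is at most $n^{-c_1}$. By Lemma \ref{le:power}, its conditional probability under $\Phi_j(X)$ is at most $a^{1+\delta}\leq e^{-c_1y}a$. With \eqref{eq:move}, this gives
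\begin{equation}\label{eq:gain}
\P(X\in\mathcal E(t+s)\cap\mathcal C_j)\leq e^{-c_1y}\,\P(X\in\mathcal E(t)\cap\mathcal C'_j).
\end{equation}

\medskip
\noindent\emph{Step 4: summing over corridors.}
The events $\{X\in\mathcal C_j'\}$ for different rows are independent, as are those for different columns. So for a large constant $C_1$, more than $C_1$ of them occur with probability at most $2(O(1/p)\,n^{-c_1})^{C_1/2}\leq n^{-4}$. Hence
\[
\sum_j\P(X\in\mathcal E(t)\cap\mathcal C_j')\leq C_1\P(X\in\mathcal E(t))+n^{-3}.
\]
By \eqref{eq:corridor} and \eqref{eq:gain}, $\P(X\in\mathcal E(t+s))\leq C_1e^{-c_1y}\P(X\in\mathcal E(t))+2n^{-3}$.

Finally we average over $A^\circ$ and apply \eqref{eq:sandwich}. This proves the lemma, since $s+\ell^2=O(yt/\log n)$ by \eqref{eq:scales}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:window}]
Fix $\eps\in(0,1/2)$, and let $t$ be least with $\P(T\leq t)\geq\eps$. By \eqref{eq:tight}, $t=\Theta(u)$. Partition the grid into droplets with sides between $t/3$ and $t$. Summing the bound of Lemma \ref{le:squeeze} and using \eqref{eq:sum}, we get
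\[
\P(T>t+Cyt/\log n)\leq C'e^{-cy}\log(1/\eps)+3/n.
\]
This is less than $\eps$ if $y$ is a large constant. So the interval $[t,t+Cyt/\log n]$ contains the median, and contains $T$ with probability at least $1-2\eps$. This proves the first assertion.

For the second, let $C$ be a large absolute constant, put $c=1/(2C)$, and suppose that no suitable $n'$ exists. A grid of side $2n'$ is filled no later than the last of its four quarters, each run separately, so $\P(T(2n',p)\leq s)\geq\P(T(n',p)\leq s)^4$. As $0.9^4>1/2$, it follows that $t(2n',p)\leq(1+c/\log n)\,t(n',p)$ for all $n'\in[n,n^C]$. Take $k$ maximal with $2^kn\leq n^C$. Then $k\leq2C\log n$, and so $t(2^kn,p)\leq e\,t(n,p)$. But by Theorem \ref{th:order}(i), the ratio $t(2^kn,p)/t(n,p)$ is at least an absolute constant times $\sqrt{C-2}$. This is a contradiction when $C$ is large.
\end{proof}

\section{Open problems}

We have shown that $T$ is asymptotic to its median whenever percolation is likely, but we have an asymptotic formula for the median only in the ranges of \eqref{eq:BBSlarge} and Theorem \ref{th:order}(ii). In between, we know it only up to a constant factor.

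\begin{question}
Suppose that $p\log n\to\infty$ and $\limsup p\log\log n<2\lambda$. Does the ratio of $t(n,p)$ to $K\sqrt{(\log n)/p}$ converge?
\end{question}

The lower bound on the fluctuations in Theorem \ref{th:window} comes from averaging over grid sizes, so it does not apply to every $n$.

\begin{question}
Under the hypotheses of Theorem \ref{th:window}, does $T$ have a Gumbel limit law, after centring and scaling by a quantity of order $t(n,p)/\log n$?
\end{question}

We also do not know the value of $\kappa$.

\end{document}
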